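\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}{\gamma_{max}}

\begin{document}

\title{Exact results for the transition from arrest to diffusion in a cyclically sheared elastoplastic glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Amorphous solids under oscillatory athermal quasi-static shear pass from an arrested to a diffusive state as the amplitude grows. We prove that this transition occurs in a three dimensional elastoplastic model with random slips and the full Eshelby interaction. In every finite sample it lies exactly at the local yield strain. The diffusivity and the dissipation jump there, and the arrest time diverges with an extensive exponent, the rank of the elastic kernel. For infinite samples we confine the critical amplitude to an explicit interval, which shrinks to a point for small slips. In antiplane shear, a band is shown to stay active below the yield strain for a time at least exponential in its length, so that the limits of long time and large size do not commute.
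\end{abstract}

\maketitle

A solid that is loaded repeatedly may settle into a reversible response, or it may go on rearranging indefinitely. Which of the two happens is the basic question in the study of fatigue. For amorphous solids it is a difficult one, because every rearrangement changes the stress throughout the sample, by an amount that decays slowly with distance and can have either sign \cite{nicolas}.

Fiocco, Foffi and Sastry \cite{ffs} addressed this question by athermal quasi-static (AQS) simulations of a Lennard-Jones glass (see also \cite{regev}). Below a critical amplitude $\gamma_c$ their samples became localized and remembered their preparation. Above it they forgot their preparation, diffused and dissipated energy. The relaxation time grew near $\gamma_c$, the diffusivity was fitted to a power law, and three system sizes suggested that $\gamma_c$ stays positive, and below the yield strain, in large samples. Later simulations indicate that the transition is discontinuous \cite{kawasaki,leishangthem} and is accompanied by shear banding \cite{parmar}. They have also measured its dependence on annealing \cite{bhaumik} and the divergence of the failure time \cite{maity}. Simulations of elastoplastic lattice models reproduce much of this behavior \cite{khirallah,liu,khandare}. Analytical theories treat a single site \cite{mungan,elgailani}, replace the interactions by a mean-field noise \cite{parley}, or, most recently, consider dilute active sites that evolve independently \cite{walker}. To our knowledge the transition has not been derived for a model that retains the elastic interactions.

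Exact results on cyclic loading do exist in classical plasticity. Melan's theorem gives a condition for a structure to become elastic \cite{melan}, and Moreau's formulation of plastic flow by projections \cite{moreau} allows one to prove convergence to a periodic response \cite{gudoshnikov}. We borrow both ideas. That theory, however, has neither the finite jumps nor the noise that produce avalanches and diffusion.

In this letter we derive the transition for a lattice model with finite random slips and Eshelby interactions. Theorem~\ref{th:finite} gives its location, its order and the exponent of the arrest time for every finite sample. Theorem~\ref{th:size} gives bounds that are independent of size, and shows that the critical amplitude of an infinite sample is positive and finite. Theorem~\ref{th:band} shows that a shear band can push this amplitude strictly below the yield strain.\\

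We consider the model with uniform thresholds and random slips that was simulated under steady shear in \cite{tyukodi18}. Each of the $N=L^3$ sites of a periodic lattice, $L\ge3$, carries a plastic strain $p_i$. In units where the shear modulus and the local yield strain are 1, the stresses at applied strain $\gamma$ are
\begin{equation}
\sigma=\gamma\one-Kp,\qquad \hat K(k)=n_z^2+4n_x^2n_y^2 .
\label{eq:K}
\end{equation}
Here $\one=(1,\dots,1)$, $\hat K(0)=1$, $n=\kappa/|\kappa|$ and $\kappa_a=2\sin(k_a/2)$. This is the Eshelby kernel of an incompressible solid on a staggered grid (compare \cite{elgailani}). Setting $k_z=0$ or $k_x=0$ gives the two dimensional models for plane strain and antiplane shear, to which Theorems~\ref{th:finite} and \ref{th:size} also apply.

The matrix $K$ is symmetric and translation invariant, with eigenvalues in $[0,1]$ and $K\one=\one$. Hence $|K_{ij}|\le1$, and for every vector $v$,
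\begin{equation}
v\cdot Kv\ge \frac1N\Big(\sum_i v_i\Big)^2 .
\label{eq:coercive}
\end{equation}
The zeros of $\hat K$ are the nonzero points of the $k_x$ and $k_y$ axes. They span the null space $Z$ of $K$, which consists of planar slips and is orthogonal to $\one$. We write $p=p_R+p_Z$ for the components in $R=Z^\perp$ and $Z$. The rank of $K$ is denoted by $\nu$; in three dimensions $\nu=N-2L+2$. The graph of nonzero entries of $K$ is connected. Otherwise $\hat K$ would be invariant under a nonzero shift of $k$, and its set of zeros is not.

The nonaffine displacement is $\hat u=-i(I-nn)\cdot(n_y,n_x,0)\,\hat p/|\kappa|$. We use only that $u$ is linear in $p$ and injective on $Z$. The role of these null modes in diffusion was identified in \cite{tyukodi16}.

As in \cite{ffs}, the strain follows the cycle $0\to\gm\to-\gm\to0$ in steps $d\gamma=\gm/M$, with $M$ a fixed integer, and $\gamma_{acc}=\sum|d\gamma|$. A site is unstable if $|\sigma_i|\ge1$. The initial state is stable. After each step, unstable sites are picked uniformly at random, one at a time, until none is left. The chosen site slips, $p_i\to p_i+\delta\,\mathrm{sgn}\,\sigma_i$. The slips $\delta$ are independent, with a bounded density $f$ on $(0,\delta_m)$, where $\delta_m<2$. We assume $f\ge f_0>0$ on some interval $(0,\delta_0)$ with $\delta_0>d\gamma$. The uniform distribution is an example. With $K_0=K_{ii}$ we define
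\begin{equation}
\epsilon=\frac{K_0\langle\delta^2\rangle}{2\langle\delta\rangle}<1,\qquad \Delta=1-\gm .
\end{equation}

The elastic energy is $H=\frac12\|\sigma\|^2$, where $\|\sigma\|^2=\sigma\cdot K^{-1}\sigma$ on $R$. An event changes it by
\begin{equation}
dH=-\delta|\sigma_i|+\tfrac12K_0\delta^2\le-\delta(1-\delta/2),
\label{eq:dH}
\end{equation}
and lowers it on average by at least $(1-\epsilon)\langle\delta\rangle$. At fixed $N$, therefore, the total slip in a strain step is bounded. So is the mean number of events that remain in a step, whatever has happened before. The same event changes the zero strain energy $E=\frac12p\cdot Kp$ by
\begin{equation}
dE=\delta(\gamma\,\mathrm{sgn}\,\sigma_i-|\sigma_i|)+\tfrac12K_0\delta^2\le-\delta\Delta+\tfrac12K_0\delta^2 .
\label{eq:dE}
\end{equation}

We call a state \emph{arrested} if $\max_i|(Kp)_i|<\Delta$. Such a state never changes, while any other has an event within one cycle. Let $\tau$ be the number of cycles until arrest, and $W$ the mean energy released per site and cycle at long times. The diffusivity is $D=\lim\mathrm{MSD}/\gamma_{acc}$, where $\mathrm{MSD}=N^{-1}\sum_i\langle|u_i-u_i^0|^2\rangle$.

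\begin{theorem}\label{th:finite}
Fix $L$, $M$ and $f$.

(a) If $\gm<1$, then $\tau$ has an exponentially bounded tail, and $D=W=0$.

(b) There are $c,C>0$ such that, for all small $\Delta>0$ and every initial state that is not arrested,
\begin{equation}
c\,\Delta^{-\nu}\le\langle\tau\rangle\le C\Delta^{-\nu}.
\label{eq:tau}
\end{equation}
As $\Delta\to0$, $\tau/\langle\tau\rangle$ becomes exponentially distributed.

(c) If $\gm\ge1$, the distribution of the stress field at the end of a cycle converges exponentially fast to a steady state that is independent of the initial state. The limit $D$ exists, is independent of the initial state, and is positive. Both $D$ and $W$ stay bounded away from zero as $\gm\downarrow1$.
\end{theorem}

We do not try to follow typical avalanches. Instead we construct a history, of probability bounded below, that erases the past. This takes three lemmas. Until the end of the proof, constants may depend on $L$, $M$ and $f$.

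Let $X=\{\sigma\in R:\max_i|\sigma_i|\le1\}$, and let $\Pi$ be the projection on $X$ in the norm $\|\cdot\|$. The map $\sigma\mapsto\Pi(\sigma\pm d\gamma\one)$ is a step of noiseless perfect plasticity \cite{moreau}.

\begin{lemma}\label{lem:follow}
For every $\eta>0$, a strain step takes $\sigma$ to within $\eta$ of $\Pi(\sigma\pm d\gamma\one)$ with a probability bounded below, uniformly in $\sigma$ and $d\gamma$.
\end{lemma}

\begin{proof}
Put $\tilde\sigma=\sigma\pm d\gamma\one$. For the net slip $q$ made during the step, define the convex function
\[
\Phi(q)=\tfrac12\|\tilde\sigma-Kq\|^2+\sum_i|q_i| .
\]
At a minimizer $q^*$, the stress $\sigma^*=\tilde\sigma-Kq^*$ satisfies $|\sigma^*_i|\le1$ and $\sigma^*\cdot q^*=\sum|q_i^*|$. These conditions give $\sigma^*=\Pi\tilde\sigma$ and
\begin{equation}
\Phi(q)-\Phi(q^*)\ge\tfrac12\|\tilde\sigma-Kq-\sigma^*\|^2 .
\label{eq:Phi}
\end{equation}
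Require all slips to lie in $[\omega/2,\omega]$, with $\omega$ small. By (\ref{eq:dH}) there are then $O(1/\omega)$ events.

We first move $q$ towards $q^*$. Set $r_i=q_i^*-q_i$ where $|q_i|<|q^*_i|$, and $r_i=0$ elsewhere. As long as $\Phi(q)>\Phi(q+r)$, the derivative of $\Phi$ along $r$ is negative, by convexity. This derivative is $\sum_i(|r_i|-\sigma_ir_i)$, with $\sigma$ the current stress. Some site with $r_i\ne0$ is therefore unstable in the direction of $r_i$, and we require it to be picked. Since $q+r=q^*+O(\omega)$ throughout, this procedure ends with $\Phi\le\Phi(q^*)+O(\omega)$.

The avalanche then finishes in any order. Each event raises $\Phi$ by at most $\omega^2/2$, so by (\ref{eq:Phi}) the final stress is $\sigma^*+O(\sqrt\omega)$. Our requirements have probability at least $(f_0\omega/2N)^{O(1/\omega)}$.
\end{proof}

At a peak $\gamma=s\gm$, $s=\pm1$, and for a given $\zeta\in Z$, we use the variable
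\begin{equation}
w=s(p-\zeta)+\Delta\one,\qquad s\sigma=\one-Kw .
\end{equation}
A site can slip in the direction of loading if $(Kw)_i\le0$, and this raises $w_i$. If nothing happens between two successive peaks, $w$ turns into $-w+2\Delta\one$.

\begin{lemma}\label{lem:steer}
Let $v_i\in[\lambda,\delta_0-\lambda]$ on a nonempty set $S$, with $\lambda>0$, and $v_i=0$ elsewhere. Let $S'\supseteq S$, with $(Kv)_i\ge\lambda$ on $S'\setminus S$. Suppose $\lambda'\le\lambda/10N^2$ and $\max_i|w_i+v_i|\le\lambda'/2$. Then the sites of $S'$ can slip once each, in a suitable order, to any values $w_i'>w_i$ with $|w_i'|\le2\lambda'$. This has probability density at least $(f_0/N)^{|S'|}$.
\end{lemma}

\begin{proof}
Let $A$ be the part of $S$ that has not yet moved, and $v_A$ the restriction of $v$ to $A$. Each component of $Kw$ is within $2N\lambda'\le\lambda/5N$ of that of $-Kv_A$. The unmoved sites of $S'\setminus S$ are thus unstable while $A=S$, and we move them first. Afterwards, (\ref{eq:coercive}) gives $\max_{i\in A}(Kv_A)_i\ge\lambda/N$ for every nonempty $A$, so some site of $A$ is unstable. We move it and repeat. All the slips lie in $(0,\delta_0)$.
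\end{proof}

\begin{lemma}\label{lem:renew}
For each $\gamma_0\ge1$ there are $T$, $\alpha>0$ and a cube $Q\subset\mathbb R^N$ such that the following holds for all $\gm$ near $\gamma_0$. From any state at a positive peak, with probability at least $\alpha$, the sample is either arrested or \emph{renewed} $T$ cycles later. Renewed means that $p=\zeta-\Delta\one+U$, where $\zeta\in Z$ and $U$ is uniform on $Q$ and independent of $\zeta$.
\end{lemma}

Precisely, the law of the final state contains a component of this form. An auxiliary random number, drawn after the $T$ cycles, decides whether that component was used. This is the usual splitting construction \cite{meyn}.

\begin{proof}
At amplitude $\gamma_0$ the noiseless dynamics has a uniform periodic solution, equal to $\pm\one$ at the two peaks. A projection on a convex set never increases the distance between two points, and preserves it only if it preserves their difference. The difference between any solution and the uniform one is $\le0$ at the positive peak and $\ge0$ at the negative peak. It can be constant over a cycle only if it vanishes. A nonzero distance thus decreases strictly in each cycle, and by compactness it tends to zero uniformly on $X$.

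By Lemma~\ref{lem:follow} and continuity in $\gm$, we may therefore assume that the true stress follows the uniform solution, to any prescribed accuracy, during some fixed late cycle. This has probability bounded below.

Suppose $\gamma_0>1$. Stop after the strain step that reaches the positive peak, before any relaxation, and take $\zeta=p_Z$. Then $w$ is close to $-v$, where $v=\min(d\gamma,2\gamma_0-2)\one$. Lemma~\ref{lem:steer} takes $w$ to
\begin{equation}
Q=[\lambda',\lambda'+\lambda'/2N]^N
\label{eq:Q}
\end{equation}
with a density bounded below. On $Q$ we have $(Kw)_i\ge\lambda'/2$, so the avalanche stops there, as required.

Suppose $\gamma_0=1$. Put $J=2N+2$ and choose, in this order, scales $d\gamma\gg\lambda_1\gg\dots\gg\lambda_J\gg\eta$. Let $|\Delta|\le\eta$. Taking $\zeta=p_Z$, we may assume $w=O(\eta)$ after a positive peak. We number the following peaks $1,\dots,J$. In the history constructed below $w=O(\lambda_1)$, so events occur only at peaks, and in the direction of loading. Unless the sample is arrested, a first avalanche starts at peak 1 or 2.

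From that peak on, we arrange the following after peak $j<J$:
\[
w=v+O(\eta),\qquad (Kv)_i\ge\chi\lambda_j\ \text{ on } S^+ .
\]
Here $v_i\in[\lambda_j,14N\lambda_j]$ on a nonempty set $S$, and $v_i=0$ elsewhere. The set $S^+$ consists of the sites $i$ with $K_{il}\neq0$ for some $l\in S$, and $\chi\in(0,1)$ is a constant.

In the first avalanche we simply require the slips to lie in $[\lambda_j,2\lambda_j]$. At a later peak $j$ we begin by applying Lemma~\ref{lem:steer}, with $\lambda=\chi\lambda_{j-1}$, to place the sites of the previous $S^+$ uniformly in $[\lambda_j,2\lambda_j]$. We then require the remaining slips to lie in the same interval. In both cases the new $v$ is the sum of these positions and slips. Let $m$ be their number.

The placed sites contribute at most $2N\lambda_j^2$ to $\frac12v\cdot Kv$. A further slip needs $(Kv)_i\le O(\eta)$, and so adds at most $3\lambda_j^2$. Equation~(\ref{eq:coercive}) gives $m^2/2N\le2N+3m$. The avalanche therefore ends with $m<7N$.

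We may thus draw $7N$ variables in advance. Conditioned to lie in $[\lambda_j,2\lambda_j]$, and divided by $\lambda_j$, they have a bounded joint density. For $i$ in the new $S^+$, $(Kv)_i$ is one of finitely many nonzero linear forms in them. For small $\chi$, all these forms exceed $\chi\lambda_j$ in modulus with conditional probability at least $1/2$. Stability, $(Kw)_i>0$, then forces $(Kv)_i\ge\chi\lambda_j$. This completes the induction.

Each new $S$ contains the previous $S^+$. Since the graph of $K$ is connected, $S$ is the whole lattice after peak $J-1$. At the positive peak $J$, Lemma~\ref{lem:steer} takes $w$ to the cube (\ref{eq:Q}) with $\lambda'=\lambda_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
(a) Put $\omega=\min(\Delta,\delta_0)$. By (\ref{eq:dE}), a slip in $[\omega/2,\omega]$ lowers $E$ by at least $\omega\Delta/4$. Since $E$ is bounded and nonnegative, a bounded run of such slips forces arrest, within a bounded number of cycles. This has probability bounded below from every state. So $\tau$ has an exponential tail, the MSD is bounded, and $D=W=0$.

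(b) Take $\gamma_0=1$ in Lemma~\ref{lem:renew}, and divide time into stages of $T$ cycles. Call the period from a renewal to the next renewal or to arrest an excursion. Excursions are independent and identically distributed, up to shifts of $p$ along $Z$. Their lengths have geometric tails, uniformly in $\Delta$. Given any past, the mean number of events before the next renewal or arrest is bounded. We claim that an excursion ends in arrest with a probability $P_\Delta$ of order $\Delta^\nu$.

For the lower bound, apply Lemma~\ref{lem:steer} with $v=U$ at the first peak after renewal. The resulting $w$ has a density bounded below on a fixed cube around the origin. The arrested states, $\max_i|[K(w-\Delta\one)]_i|<\Delta$, occupy a volume at least $c\Delta^\nu$ of this cube. Hence $P_\Delta\ge c\Delta^\nu$.

For the upper bound, regard the $N$ independent coordinates of $U$ as the first $N$ events. Consider the pairs $(i,B)$, with $B$ a set of sites not containing $i$, for which $\zeta_i$ is a linear function $\ell_{iB}(\zeta_B)$ for all $\zeta\in Z$. Fix one function for each pair. Call an event at $i$ \emph{tuned} if it leaves
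\[
|p_i-\ell_{iB}(p_B)|\le C_1\Delta
\]
for some such $B$ whose values have already been drawn. There are finitely many windows, and they are known before the event. An event is therefore tuned with conditional probability $O(\Delta)$. Given any past, the probability of one more tuned event in the excursion is then also $O(\Delta)$. By iteration, the probability of $\nu$ tuned events is $O(\Delta^\nu)$.

In an arrested state $p$ is within $O(\Delta)$ of $Z$. Order the sites by the time of their last event. On $Z$, exactly $N-\dim Z=\nu$ of the coordinates are linear functions of earlier ones in this order. When such a site has its last event, the earlier sites already have their final values. That event is therefore tuned, if the constant $C_1$ is large enough. Hence $P_\Delta\le C\Delta^\nu$.

From an initial state that is not arrested, the last event before arrest must leave $|\sum p_i|<N\Delta$. So arrest precedes the first renewal only with probability $O(\Delta)$. After renewal the number of excursions is geometric, with mean $1/P_\Delta$. Wald's identity gives (\ref{eq:tau}), and the law of large numbers gives the exponential limit.

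(c) There are now no arrested states. By Lemma~\ref{lem:renew}, after each stage the stress has the fixed law of $\one-KU$ with probability at least $\alpha$. This is Doeblin's condition. It implies a unique steady state, approached to within $(1-\alpha)^k$ in total variation after $k$ stages \cite{meyn}.

The increment of $p_Z$ over a cycle is bounded, and its law depends on the past only through the stress. Its steady state mean lies in $Z$ and, by uniqueness, is translation invariant. It vanishes because $Z\perp\one$. The means and correlations of the increments thus decay exponentially. The second moments of $p_Z-p_Z^0$, divided by the number of cycles, therefore have limits that do not depend on the initial state. As $p_R$ is bounded, $D$ exists.

To bound $D$ below, condition on which stages end in renewal, on the increments of $p$ in the other stages, and, at each renewal, on $U_R$ and on $\zeta$ minus the value of $p_Z$ at the start of the stage. The components $U_Z$ do not affect any later stress. They remain conditionally independent, and each is added to $p_Z$. After $k$ stages, then,
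\begin{equation}
\mathrm{Cov}(p_Z)\ge\alpha k\,\big\langle\mathrm{Cov}(U_Z|U_R)\big\rangle .
\end{equation}
The last matrix is positive definite on $Z$, because $U$ has a density in $\mathbb R^N$. Since $u$ is injective on $Z$, $D>0$. The bound is uniform near $\gm=1$, because $\alpha$, $T$ and $Q$ are. Finally, every cycle contains an event, so $W\ge(1-\epsilon)\langle\delta\rangle/N$.
\end{proof}

Loss of memory, diffusion and dissipation thus begin at the same amplitude, as proposed in \cite{ffs}, but $D$ does not vanish there as a power law. The active states just below the transition are metastable, as in the single-site model of \cite{mungan}. Their lifetime is now a collective quantity: without interactions it would grow only as $1/\Delta$, whereas (\ref{eq:tau}) shows that $\nu$ stresses have to be tuned within one excursion.\\

Such an exponent suggests that large samples may stay active at lower amplitudes. We therefore define $\gamma_c^\infty$ as the largest amplitude below which the mean total number of events per site is bounded as $N\to\infty$, for all initial states $p^0$ with bounded energy density $e_0=E(p^0)/N$.

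To describe the flowing regime we use a uniform, perfectly plastic solid as a reference. Its plastic strain $p_*$ starts at zero, and changes in each step by the smallest amount $dp_*$ that keeps $|\gamma-p_*|\le1$. Just before a step in direction $s$, let $\bar a=N^{-1}\sum_i|\sigma_i-s|$. Let $\bar a_t$ be the average of $\langle\bar a\rangle$ over the first $t$ cycles, with weights $|dp_*|$. It measures how far the stress field is from the uniform flowing one.

\begin{theorem}\label{th:size}
The following hold for every $N$ and every rule for picking the next unstable site.

(a) If $h=1-\epsilon-\gm>0$, the mean total number of events per site is at most $e_0/(h\langle\delta\rangle)$. At all times,
\begin{equation}
\langle p\cdot Kp^0\rangle\ge\Big(1-\frac1{2h}\Big)\,p^0\cdot Kp^0 .
\label{eq:overlap}
\end{equation}

(b) If $\gm>1$, the mean energy released per site between successive positive peaks is at least $4(1-\epsilon)(\gm-1)$, and
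\begin{equation}
\bar a_t\le d\gamma+\frac{8\epsilon\gm+e_0/t}{3(1-\epsilon)(\gm-1)} .
\label{eq:forget}
\end{equation}

In particular, $1-\epsilon\le\gamma_c^\infty\le1$.
\end{theorem}

\begin{proof}
(a) This is a stochastic version of Melan's argument. By (\ref{eq:dE}), each event lowers $E$ on average by at least $h\langle\delta\rangle$. Since $E\ge0$, the first claim follows. The initial state is stable, so $|(Kp^0)_i|<1$, and an event changes $h\,p\cdot Kp^0$ by at most $h\delta$. The mean of $E-h\,p\cdot Kp^0$ therefore never increases. With $E\ge0$ this gives (\ref{eq:overlap}).

(b) Let a bar denote the average over sites. At a peak, stability gives $s\bar p>\gm-1$. The slip per site in a full period is thus at least $4(\gm-1)$, and (\ref{eq:dH}) gives the bound on the released energy.

Now put $V=\frac12(p-p_*\one)\cdot K(p-p_*\one)$, and in each step update $p_*$ first. If $dp_*\ne0$, then $s(\bar p-p_*)=\bar a-d\gamma+|dp_*|$ before the update. The update therefore raises $V/N$ by at most $|dp_*|(d\gamma-\bar a)$. Since $|\gamma-p_*|\le1\le|\sigma_i|$, an event raises $V$ by at most $K_0\delta^2/2$. If $\Lambda$ is the mean total slip per site in $t$ cycles, then $V\ge0$ gives
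\[
\sum|dp_*|\,(\langle\bar a\rangle-d\gamma)\le e_0+\epsilon\Lambda .
\]
A strain step raises $H/N$ by at most $2d\gamma$, so $(1-\epsilon)\Lambda\le e_0+8\gm t$. Also $\sum|dp_*|\ge3t(\gm-1)$. These three inequalities give (\ref{eq:forget}).
\end{proof}

For uniformly distributed slips $\epsilon=K_0\delta_m/3$, so the interval for $\gamma_c^\infty$ closes as the slips become small. Equation~(\ref{eq:overlap}) shows that for $\gm<\frac12-\epsilon$ a sample of any size keeps a finite overlap with its initial state. Equation~(\ref{eq:forget}) shows that for $\gm>1$ all samples approach the same stress field during flow, up to $O(\epsilon+d\gamma)$.

Part (a) uses only two moments of the slips, and so it also covers slips of fixed size. Then $1-\epsilon=1-K_0\delta/2$. This is the amplitude obtained from single-site arguments in \cite{elgailani,walker}, and the one at which hysteresis first appears in the simulations of \cite{elgailani}. Theorem~\ref{th:size} shows that interactions cannot lower it.\\

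It remains to ask whether $\gamma_c^\infty$ can lie strictly below the yield strain, as the data of \cite{ffs} suggest. We show that it does in antiplane shear, where $N=L^2$ and $\hat K=\kappa_z^2/(\kappa_y^2+\kappa_z^2)$. For this result we use the extremal rule: the site with the largest $|\sigma_i|$ slips first, and ties are resolved in favor of the row $y=0$. Let $\rho$ be the supremum of the renewal density $\sum_{m\ge1}f^{*m}$. It is finite, and equals $e/\delta_m$ for uniform slips.

\begin{theorem}\label{th:band}
Let $0<12\Delta\le a_0\le1/(16\rho)$. Start from $p_i=-L(a_0-\Delta)$ on the row $y=0$ and $p_i=0$ elsewhere. Then all events occur in this row. With probability at least $1-t(8\rho a_0)^L$, each of the first $t$ half cycles releases an energy of at least $Na_0(1-\delta_m/2)$. In particular,
\[
1-\epsilon\le\gamma_c^\infty\le1-\frac1{192\rho}<1 .
\]
\end{theorem}

\begin{proof}
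We have $(\kappa_y^2+\kappa_z^2)\hat\sigma=-\kappa_z^2\hat p$. While $p$ is supported on the row, $\sigma$ is therefore discrete harmonic off it. By the maximum principle $|\sigma_i|$ is largest on the row, so no other site ever slips.

Let $g$ be the restriction of $K$ to the row. Its row sums are $1/L$. For $0\le r\le L$, the Green function of a ring gives
\[
\frac1L\sum_k\frac{e^{ikr}\sinh^2\theta}{\sin^2(k/2)+\sinh^2\theta}=\frac{\tanh\theta\,\cosh[(L-2r)\theta]}{\sinh L\theta}.
\]
Summing over $k_y$ with $r=0$ shows that the eigenvalue of $g$ at $k_z\ne0$ is at least $|\sin(k_z/2)|/\sqrt2$. The product of these sines is $L\,2^{1-L}$. Summing instead over $k_z$ writes $-g_{ij}$, for $i\ne j$, as a sum of positive terms, one for each $k_y\ne0$. The two with $k_y=\pm2\pi/L$ are each at least $\sqrt2/(L^2\sinh\pi)$. Hence
\begin{equation}
\det g\ge8^{-L/2},\qquad -g_{ij}\ge\frac1{5L^2}\quad(i\ne j).
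\label{eq:g}
\end{equation}

Consider a half cycle from a negative to a positive peak; the other case is symmetric. On the row, let $a_i^-=1+\sigma_i>0$ at its start and $a_i^+=1-\sigma_i>0$ at its end. Bars now denote row averages. Assume $\bar a^-\ge a_0$. This holds for the initial state, which has the uniform stress $-1+a_0$ when continued elastically to $-\gm$. We show that $\bar a^+\ge a_0$ except with probability $(8\rho a_0)^L$.

By (\ref{eq:g}), a forward slip raises the stress on the other sites of the row. It leaves its own site above $1-\delta_m>-1$. So all slips in this half cycle are forward. Their totals $q_i\ge0$ satisfy
\begin{equation}
gq=a^++a^--2\Delta\one,\qquad \bar q/L=\bar a^++\bar a^--2\Delta .
\label{eq:q}
\end{equation}
If $q_i=0$ for some $i$, then (\ref{eq:g}) and (\ref{eq:q}) give
\[
-2\Delta<(gq)_i\le-\frac{\bar q}{5L}\le-\frac{a_0-2\Delta}5\le-2\Delta,
\]
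which is impossible. Every site of the row therefore slips.

Draw in advance an independent sequence of slips for each site. Each $q_i$ is a nonempty partial sum of its sequence. The mean number of vectors of such partial sums in a given region of $\mathbb R^L$ is at most $\rho^L$ times its volume. (Depinning thresholds were bounded by a count of this kind in \cite{fyodorov}.) By (\ref{eq:q}), the vectors $q$ with $a^+\ge0$ and $\bar a^+<a_0$ form a simplex that is fixed by the past. Its volume is
\[
\frac{(La_0)^L}{L!\,\det g}\le(e\sqrt8\,a_0)^L\le(8a_0)^L .
\]
This proves the claim. When $\bar a^\pm\ge a_0$, the total slip $L\bar q$ is at least $Na_0$, and (\ref{eq:dH}) bounds the energy released. A union bound over $t$ half cycles finishes the proof.
\end{proof}

With $a_0=1/(16\rho)$, the band lives for a time of order at least $2^L$, and its dissipation per site of the whole sample does not vanish with size. The proof of Theorem~\ref{th:finite}(a) holds for any update rule, so each of these samples does eventually arrest. The limits of long time and large size therefore do not commute.\\

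In conclusion, we have proved that an elastoplastic solid with Eshelby interactions has the transition from arrest to diffusion that was observed in \cite{ffs}. In a finite sample it is discontinuous, it marks the onset of both dissipation and loss of memory, and the arrest time diverges with the exponent $\nu$. In an infinite sample the critical amplitude is positive, and lies within $\epsilon$ of the local yield strain.

These are results for a lattice model, and not for the Lennard-Jones glass itself. Because slips are redrawn at every event, the model lacks the plastic limit cycles of deterministic systems \cite{regev,khirallah}. Theorem~\ref{th:finite} uses the finite strain step and the random order of updates, and its constants depend on size. It therefore does not give the jump of $D$ as $N\to\infty$. The exact value of $\gamma_c^\infty$ at finite slip size remains open, as does the strict inequality $\gamma_c^\infty<1$ in three dimensions.

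\end{document}
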